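\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\def\R{\mathbb R}
\def\SS{\mathbb S^1}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\bn{\mathbf n}
\def\fa{\mathfrak a}
\def\uL{\underline L}
\def\ho{\hat\omega}
\newcommand{\w}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The exact lifespan of small solutions to 2-D quasilinear wave equations in exterior domains with Neumann boundary conditions}
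\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the lifespan $T_\ve$ of smooth solutions, with compactly supported data of size $\ve$, to 2-D quasilinear wave equations with Neumann conditions outside a non-trapping obstacle. If the first null condition fails, $\ve\sqrt{T_\ve}$ converges as $\ve\to0$. If only the second fails, $\ve^2\ln T_\ve$ converges. If both hold, the solution is global. The limits are positive, finite and explicit in terms of the Friedlander radiation field. No symmetry or non-degeneracy of the data is required, and the upper bounds hold outside every smooth obstacle. They are proved by a contact transformation, after which the energy estimates lose no derivatives up to the singularity. The results apply to irrotational compressible flow and to membrane equations.
\end{abstract}

\tableofcontents

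\section{Introduction}

\subsection{Main results and remarks}

Let $\cO\subset\R^2$ be a nonempty compact obstacle with smooth boundary and connected complement $\cK$. We study the initial boundary value problem
\begin{equation}\label{QWE}
\left\{
\begin{aligned}
&\Box u=Q(\p u,\p^2u):=q^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u&&\text{in }[0,\infty)\times\cK,\\
&\p_{\bn}u=0&&\text{on }[0,\infty)\times\p\cK,\\
&(u,\p_tu)(0,\cdot)=\ve(u_0^\ve,u_1^\ve).
\end{aligned}\right.
\end{equation}
Here $\p=(\p_t,\p_1,\p_2)$, $\Box=\p_t^2-\Delta$, $\bn=(0,n_1,n_2)$ is the unit normal, and repeated indices are summed. The functions $q^{\alpha\beta}=q^{\beta\alpha}\in C^\infty(\R^3)$ vanish at $0$. Write $q(p)[\xi,\zeta]=q^{\alpha\beta}(p)\xi_\alpha\zeta_\beta$. As in \cite{HYY}, we impose the admissible condition: at every boundary point and for small $p$,
\begin{equation}\label{adm}
q(p)[\bn,\xi]=0\quad\text{whenever}\quad p\cdot\bn=\xi\cdot\bn=0.
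\end{equation}
The functions $u_0^\ve,u_1^\ve\in C^\infty(\overline\cK)$ vanish for $|x|\ge M$, and $(u_0^\ve,u_1^\ve)$ converges in $C^\infty$ to some $(u_0,u_1)\not\equiv0$ as $\ve\to0$. We assume the compatibility conditions of all orders. For example, any fixed nonzero pair in $C_0^\infty(\cK)$ is allowed. The lifespan $T_\ve$ is the supremum of those $T$ for which \eqref{QWE} has a solution in $C^\infty([0,T]\times\overline\cK)$ vanishing for $|x|\ge t+M$.

Put $x=r\omega$, $\omega=(\cos\theta,\sin\theta)$ and $\ho=(-1,\omega)$. Define trigonometric polynomials $G_1,G_2$ by
\[
q(v\ho)[\ho,\ho]=G_1(\theta)v+G_2(\theta)v^2+O(v^3).
\]
The first and second null conditions are $G_1\equiv0$ and $G_2\equiv0$. Let $u_L$ solve the linear Neumann problem with data $(u_0,u_1)$, and let
\[
F(\sigma,\theta)=\lim_{r\to\infty}r^{1/2}u_L(r-\sigma,r\omega)
\]
be its radiation field. We shall see that $F$ exists and is smooth. With primes denoting $\p_\sigma$, set
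\[
\Lambda_1=\sup_{\sigma,\theta}(-G_1F''),\qquad \Lambda_2=\sup_{\sigma,\theta}(-G_2F'F'').
\]
For the lower bounds we need local decay of linear waves. Let $\cK_R=\cK\cap\{|x|<R\}$.

\medskip
\noindent\textbf{(LD)} For each large $R$ there are $d$ and $C$ such that the solution $w$ of the linear Neumann problem with data $(0,f)$, $f\in C_0^\infty(\cK_R)$, satisfies $\|w(t)\|_{L^2(\cK_R)}\le C(1+t)^{-1}\|f\|_{H^d}$.

\medskip
This holds for convex obstacles and, more generally, for non-trapping ones (Remark \ref{rmk:LD}).

\begin{theorem}\label{thm1}
Assume \eqref{adm} and {\rm(LD)}.
\begin{enumerate}
\item[\rm(i)] If $G_1\not\equiv0$, then $0<\Lambda_1<\infty$ and $\displaystyle\lim_{\ve\to0}\ve\sqrt{T_\ve}=1/\Lambda_1$.
\item[\rm(ii)] If $G_1\equiv0$ and $G_2\not\equiv0$, then $0<\Lambda_2<\infty$ and $\displaystyle\lim_{\ve\to0}\ve^2\ln T_\ve=1/\Lambda_2$.
\item[\rm(iii)] If $G_1\equiv G_2\equiv0$, then for small $\ve$ we have $T_\ve=\infty$ and $|\p u|\le C\ve\w{x}^{-1/2}\w{t-|x|}^{-3/4}$.
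\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{adm}, but not {\rm(LD)}. In case {\rm(i)} one has $\Lambda_1\in(0,\infty]$ and $\limsup\ve\sqrt{T_\ve}\le1/\Lambda_1$. In case {\rm(ii)} one has $\Lambda_2\in(0,\infty]$ and $\limsup\ve^2\ln T_\ve\le1/\Lambda_2$.
\end{theorem}

\begin{remark}\label{rmk:LD}
For convex obstacles (LD) is the estimate of \cite{SS}; see \cite[Lemma 2.2]{HYY}. For a non-trapping obstacle, the cutoff Neumann resolvent has no nonzero real poles and is bounded in a strip at high frequency \cite{MS,V}. Near frequency $k=0$ it has a convergent expansion in the functions $k^{2j}\log^ik$, whose only unbounded term is a multiple of $\log k$ \cite{KV,CD}. Vainberg's contour argument \cite[Chapter X]{V}, in the form of \cite[Theorem 2.1 and Lemmas 2.3--2.4]{CDY}, then gives (LD). That argument needs only a polynomial bound in the strip.
\end{remark}

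\begin{remark}
For convex obstacles, Hou, Yin and Yuan \cite{HYY} proved $T_\ve\ge\ve^{\delta-2}$, and global existence under the second null condition when the quadratic terms are $Q_0$ forms. Ding, Hou and Yin \cite{DHY} then obtained the lower bound in (i), again for convex obstacles. They proved the matching upper bound for radial solutions of $\p_t^2u=c^2(\p_tu)\Delta u$ outside a disc. They also remarked that Alinhac's method should give it when $\Lambda_1$ is attained at a unique non-degenerate point, and they conjectured the lower bound in (ii). The new parts here are the upper bounds for all data, the lower bound in (ii), statement (iii) for every admissible nonlinearity, and the removal of convexity.
\end{remark}

\begin{remark}
The proof of the upper bound in (i) uses the boundary condition only through local existence. It therefore applies to the Dirichlet problem, for any $q$ with $G_1\not\equiv0$. Together with \cite[Theorem 1.1]{DHY}, this gives the Dirichlet analogue of (i) outside a convex obstacle, which is announced for future work in \cite[Remark 1.4]{HY}. Our proofs also cover $\cO=\emptyset$, for any $q$ in case (i) and for $q(p)=O(|p|^2)$ in case (ii). In these cases they remove the non-degeneracy assumption from the upper bounds for the lifespan in \cite{A99,A01}.
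\end{remark}

\begin{remark}
Unlike \cite{HYY}, we work with $C^\infty$ data and do not count derivatives. We do not recover the finer interior decay rates of \cite{HYY}, and we do not describe the singularity at $t=T_\ve$. Whether the lower bounds survive without (LD) is left open.
\end{remark}

\subsection{Applications of main results}

The potential of an isentropic irrotational flow with adiabatic exponent $\gamma$ satisfies
\begin{equation}\label{euler}
\Box u=-2\nabla u\cdot\nabla\p_tu-\p_iu\,\p_ju\,\p^2_{ij}u-(\gamma-1)(\p_tu+\tfrac12|\nabla u|^2)\Delta u,
\end{equation}
and an impermeable wall gives the Neumann condition. Here $G_1=\gamma+1$ and $G_2=-(\gamma+1)/2$. The membrane equation
\begin{equation}\label{memb}
\p_t^2u=\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)
\end{equation}
has $G_1=0$ and $G_2=-3/2$. The relativistic membrane equation has $G_1=G_2=0$. All three satisfy \eqref{adm}; see \cite[Section 1.2]{HYY}.

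\begin{corollary}
Outside a non-trapping obstacle,
\[
\lim_{\ve\to0}\ve\sqrt{T_\ve}=\frac1{(\gamma+1)\max(-F'')}\ \text{ for \eqref{euler} with }\gamma>1,\qquad
\lim_{\ve\to0}\ve^2\ln T_\ve=\frac2{3\max F'F''}\ \text{ for \eqref{memb}}.
\]
Small solutions are global for the Chaplygin gas $(\gamma=-1)$ and for the relativistic membrane.
\end{corollary}

\subsection{Previous results and sketches of proofs}

$\bullet$ For the Cauchy problem, lower bounds for the lifespan in terms of $F$ go back to John \cite{J} and H\"ormander \cite{H}. In two dimensions, Alinhac proved the matching upper bounds for generic data, and global existence under both null conditions \cite{A99,A01}. Geometric descriptions of shock formation are given in \cite{Ch,SHLW}; see \cite{KWYY} for recent work on small 3-D Euler flows.

$\bullet$ For the 2-D Dirichlet problem, global existence under both null conditions is proved in \cite{HYYD}, the lower bound in (i) in \cite{DHY}, and $T_\ve\ge e^{c/\ve^2}$ in case (ii) in \cite{HY}.

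$\bullet$ For the 2-D Neumann problem, cubic semilinear equations were treated in \cite{KKL,K13}. The quasilinear results are as follows.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Case&Earlier (convex obstacles)&This paper (non-trapping)\\\hline
(i)&$\liminf\ve\sqrt{T_\ve}\ge1/\Lambda_1$ \cite{DHY}&$\lim\ve\sqrt{T_\ve}=1/\Lambda_1$\\\hline
(ii)&$T_\ve\ge\exp(\ve^{\delta-2})$ for \eqref{memb} \cite{HYY}&$\lim\ve^2\ln T_\ve=1/\Lambda_2$\\\hline
(iii)&$T_\ve=\infty$ for $Q_0$ forms \cite{HYY}&$T_\ve=\infty$\\\hline
\end{tabular}
\end{center}

The proofs have three ingredients. First, \eqref{adm} and the first null condition force the quadratic part of $Q$ to be $2\kappa Q_0(\p_tu,u)$ modulo a multiple of $\Box u$. The change of time $t\mapsto t+\kappa u$ removes this term exactly and preserves the Neumann problem. This is an exact version of the good unknown $u-\kappa u\p_tu$ of \cite{HYY}. It is suggested by the correspondence between the Chaplygin gas and membranes \cite{BH}.

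Second, we combine crude energy bounds of very high order, interpolation, and the usual cutoff argument (as in \cite{K13,HYY}). This gives decay up to a factor $t^\delta$. We remove that factor by integrating along characteristics near the light cone, a strategy used by Lindblad \cite{L} among others.

Third, near the cone the equation is a small perturbation of a Burgers equation. We apply the contact transformation that straightens the characteristics of the latter. For the dispersionless KP equation, the corresponding change of variables appears in \cite{GKE}, where regularity of the new unknown at the shock is observed numerically. We obtain a single fully nonlinear equation, whose linearization degenerates where the Jacobian $\mu$ of the transformation vanishes. As in \cite{A99,Ch}, the decrease of $\mu$ produces a term of good sign in the energy identity. In our variables this yields estimates with no loss of derivatives, which force $\mu$ to reach zero.

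Section \ref{s2} collects preliminaries and Section \ref{s3} contains the linear estimate. The lower and upper bounds are proved in Sections \ref{s4} and \ref{s5}.

\medskip\noindent\textbf{Notations:}
\begin{itemize}
\item After a dilation, which does not affect the statements, $\cO\subset\{|x|<1\}$ and $M\ge2$. The smooth radial cutoff $\chi$ is $0$ for $|x|\le1$ and $1$ for $|x|\ge2$.
\item $\w{x}=(1+|x|^2)^{1/2}$, $\sigma=r-t$, $\p_\pm=\p_t\pm\p_r$, $Z=(\p,\p_\theta)$ and $Y=(\p_t,\p_r,\p_\theta)$. The symbol $Z^{\le k}f$ denotes all $Z^af$ with $|a|\le k$, and similarly for $\p$ and $Y$.
\item $g_0[\xi,\zeta]=\xi_0\zeta_0-\xi_1\zeta_1-\xi_2\zeta_2$, $g(p)=g_0-q(p)$ and $Q_0(f,h)=g_0[\p f,\p h]$.
\item Constants in $\ls$ and $O(\cdot)$ do not depend on $\ve$ or on time.
\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{Several lemmas}

We use the standard local theory under \eqref{adm}; see \cite[Section 6]{LY}, which is also the reference used in \cite{HYY}.

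\begin{lemma}\label{local}
For every fixed $T$ and small $\ve$, problem \eqref{QWE} has a unique smooth solution on $[-T,T]$. It vanishes for $|x|\ge|t|+M$, and $u/\ve\to u_L$ in $C^\infty([-T,T]\times\overline\cK)$. There is an integer $N_0$ such that the solution continues smoothly as long as $|\p u|$ stays small and $\|\p^{\le N_0}\p u(t)\|_{L^2}$ stays bounded.
\end{lemma}

If $f$ has bounded support and $\p_\bn f=0$, then
\begin{equation}\label{ell}
\|\nabla f\|_{H^{j+1}(\cK)}\ls\|\Delta f\|_{H^j(\cK)}+\|\nabla f\|_{L^2(\cK)}.
\end{equation}
This is the usual elliptic estimate, applied near $\cO$ to $f$ minus its mean over $\cK_3$.

Let $I$ be a time interval with $1\le|I|\le2$, and write $\|\cdot\|_I=\|\cdot\|_{L^2(I\times\cK)}$. A \emph{cell} is a set $I\times\cK_2$ or $I\times\{j\le r\le j+1\}$, $j\ge2$. Put $\Box_g=\Box-q^{\alpha\beta}(\p u)\p^2_{\alpha\beta}$.

\begin{lemma}\label{cells}
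On each cell, with uniform constants and for $k\le N$,
\begin{equation}\label{interp}
\|f\|_{L^\infty}\ls\|Z^{\le2}f\|_{L^2},\qquad
\|Z^{\le k}f\|_{L^\infty}\ls\|f\|_{L^\infty}^{1-k/N}\|Z^{\le N}f\|_{L^\infty}^{k/N}.
\end{equation}
Suppose that $\Box_gu=0$, that $q(p)=O(|p|^m)$, and that $|Z^{\le1}\p u|^m\le b\le1$ on $I\times\cK$. Then for $|a|,j\le N$,
\begin{equation}\label{moser}
\|\Box_gZ^au\|_I\ls b\|Z^{\le N}\p u\|_I,\qquad
\|\Box_g\p_t^ju\|_I+\|\p^{\le N-1}Q\|_I\ls b\|\p^{\le N}\p u\|_I.
\end{equation}
\end{lemma}

\begin{proof}
On the outer cells $|Z^{\le k}f|\approx|Y^{\le k}f|$, and the measure is comparable to $j\,dt\,dr\,d\theta$. Hence \eqref{interp} consists of the Sobolev and interpolation inequalities on a box of unit size.

The fields $Z$ commute with $\Box$, and $[Z,\p]$ is a linear combination of the $\p$'s. With $\psi=\p u$, Moser's commutator and composition inequalities on a cell therefore give
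\[
\|\Box_gZ^au\|_{L^2}\ls\|Z^{\le1}q(\psi)\|_{L^\infty}\|Z^{\le N}\psi\|_{L^2}+\|Z^{\le N}q(\psi)\|_{L^2}\|Z^{\le1}\psi\|_{L^\infty}\ls b\|Z^{\le N}\psi\|_{L^2}.
\]
Square and sum over the cells. The second estimate in \eqref{moser} follows in the same way with Euclidean unit boxes.
\end{proof}

\subsection{A pointwise estimate for the Cauchy problem}

The following estimate is due to Kubo \cite{K19}. We quote it from \cite[Lemma 2.7]{HYY}.

\begin{lemma}
Let $\Box w=f$ in $[0,\infty)\times\R^2$ with zero data, and let $\delta_1,\delta_2\in(0,1/2)$. Then
\[
\w{x}^{1/2}\w{t-|x|}^{1+\delta_1}|\p w|\ls\sup_{s\le t,\,y}\w{y}^{1/2}\w{s+|y|}^{1+\delta_1+\delta_2}\min\{\w{y},\w{s-|y|}\}\,|Z^{\le1}f(s,y)|.
\]
\end{lemma}

Set
\[
\|f\|_{k,t}=\sup_{s\le t,\,y}\w{y}^{1/2}\w{s}\min\{\w{y},\w{s-|y|}\}\,|Z^{\le k}f(s,y)|.
\]
If $f$ vanishes for $|y|\ge s+M$, the lemma gives, for every $\delta>0$,
\begin{equation}\label{free}
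\w{x}^{1/2}\w{t-|x|}|\p w|\ls\w{t}^\delta\|f\|_{1,t}.
\end{equation}

\subsection{Null conditions}

\begin{lemma}\label{struct}
If \eqref{adm} holds and $G_1\equiv0$, there are a constant $\kappa$ and a linear form $\ell$ such that
\begin{equation}\label{q1}
q(p)[\xi,\xi]=\ell(p)g_0[\xi,\xi]+2\kappa\xi_0\,g_0[p,\xi]+O(|p|^2|\xi|^2).
\end{equation}
Thus the quadratic part of $Q$ is $\ell(\p u)\Box u+2\kappa Q_0(\p_tu,u)$.
\end{lemma}

\begin{proof}
Every unit vector $n\in\R^2$ is normal to $\p\cK$ somewhere, and \eqref{adm} passes to the linear part $q_1$ of $q$. Write $p=(p_0,z)$ with $z\in\R^2=\mathbb C$.

Take $\xi=(1,0,0)$. The vector $(q_1^{01}(p),q_1^{02}(p))$ is orthogonal to every $n\perp z$. By linearity it equals $-\kappa z$ for a constant $\kappa$.

Take $\xi=(0,n^\perp)$. Every $n\perp z$ is an eigenvector of $(q_1^{ij}(p))_{i,j=1,2}$. So the trace-free part of this matrix vanishes for $z=0$, and it acts as $\zeta\mapsto(c_1z+c_2\bar z)\bar\zeta$ with constants $c_1,c_2\in\mathbb C$. Since $z$ is also an eigenvector, $(c_1z+c_2\bar z)\bar z^2$ is real for all $z$. This forces $c_1=c_2=0$.

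Consequently
\[
q_1(p)[\xi,\xi]=\ell(p)g_0[\xi,\xi]+2\kappa\xi_0g_0[p,\xi]+\ell_1(p)\xi_0^2
\]
with linear forms $\ell,\ell_1$. Finally $\ell_1(\ho)=G_1(\theta)=0$ for all $\theta$, so $\ell_1=0$.
\end{proof}

\begin{lemma}\label{shear}
In the situation of Lemma \ref{struct}, let $|\p u|$ be small and define $u^\sharp$ by
\[
u^\sharp(t+\kappa u(t,x),x)=u(t,x).
\]
Then $u$ satisfies the equation and the boundary condition in \eqref{QWE} if and only if $u^\sharp$ does, with $q$ replaced by some $q^\sharp$. The form $q^\sharp$ satisfies \eqref{adm}, vanishes to second order at $0$, and has the same $G_2$ as $q$.
\end{lemma}

\begin{proof}
Let $p=\p u$, $p^\sharp=\p u^\sharp$ and $J\xi=\xi+\kappa\xi_0p$. The chain rule gives
\[
p=\frac{p^\sharp}{1-\kappa p_0^\sharp},\qquad(1-\kappa p^\sharp_0)\,\p^2u=J(\p^2u^\sharp)J^T.
\]
So the Neumann conditions are equivalent. The equations are equivalent if we define $q^\sharp$ near $0$ by
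\[
(g_0-q^\sharp(p^\sharp))[\xi,\zeta]=(1-\ell(p))^{-1}g(p)[J\xi,J\zeta].
\]
By \eqref{q1}, $g(p)[J\xi,J\xi]=(1-\ell(p))g_0[\xi,\xi]+O(|p|^2|\xi|^2)$. Hence $q^\sharp=O(|p^\sharp|^2)$.

If $p^\sharp$ and $\xi$ are orthogonal to $\bn$, so are $p$ and $J\xi$, while $J\bn=\bn$. This gives \eqref{adm} for $q^\sharp$. For $p^\sharp=v\ho$ we have $p=v\ho/(1+\kappa v)$ and $J\ho=\ho/(1+\kappa v)$. Therefore $q^\sharp(v\ho)[\ho,\ho]=G_2v^2+O(v^3)$.
\end{proof}

\section{An estimate for the initial boundary value problem}\label{s3}

\begin{lemma}\label{ext}
Assume {\rm(LD)}. There is an integer $k$ with the following property. Let $w$ be smooth on $[0,T]\times\overline\cK$, with $\p_\bn w=0$, and suppose that $w$ vanishes for $t\le1/2$ and for $|x|\ge t+M$. Then for every $\delta>0$,
\[
\w{x}^{1/2}\w{t-|x|}|\p w|\ls\w{t}^\delta\|\Box w\|_{k,t}.
\]
\end{lemma}

\begin{proof}
Put $f=\Box w$ and normalize $\|f\|_{k,T}=1$. It suffices to prove the bound without the last factor, since $T$ is arbitrary. Each step below loses a fixed number of derivatives, and $k$ is chosen larger than the total loss.

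Let $w_0$ solve $\Box w_0=\chi f$ on $\R^2$ with zero data. By \eqref{free}, $w_0$ and its derivatives satisfy the desired bound. So does
\[
w_1=\chi w_0+(1-\chi)w_0(t,0),
\]
which obeys the Neumann condition. The function
\[
f_1=\Box(w-w_1)=(1-\chi^2)f+[\Delta,\chi]\big(w_0-w_0(t,0)\big)-(1-\chi)\p_t^2w_0(t,0)
\]
is supported in $|x|\le2$ and involves $w_0$ only through $\p w_0$. Hence $f_1$ and its derivatives are $O(\w{t}^{\delta-1})$.

Let $d$ be the integer in (LD) for $R=4$. In coordinates $(n,y)$, where $n$ is the distance to $\p\cK$, take
\[
w_2=\chi_0(n)\sum_{j=2}^{d+2}n^jc_j(t,y),
\]
with a cutoff $\chi_0$ equal to $1$ near $n=0$. The boundary is non-characteristic, so the $c_j$ can be chosen recursively to make $f_2=f_1-\Box w_2$ vanish to order $d$ on $\p\cK$. They are linear differential expressions in $f_1$. Thus $\p_\bn w_2=0$, and $w_2,f_2$ obey the same bounds as $f_1$.

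Let $w_3=w-w_1-w_2$. By density, (LD) applies to $\p_t^jf_2(s)\in H_0^d(\cK_4)$. Duhamel's formula gives
\[
\|\p_t^jw_3(t)\|_{L^2(\cK_4)}\ls\int_0^t\w{t-s}^{-1}\w{s}^{\delta-1}ds\ls\w{t}^{2\delta-1},\qquad j\le6.
\]
Local elliptic regularity for $\Delta w_3=\p_t^2w_3-f_2$ and the Sobolev embedding yield $|\p^{\le2}w_3|\ls\w{t}^{2\delta-1}$ on $\cK_3$. Finally, apply \eqref{free} to $\Box(\chi w_3)=\chi f_2-[\Delta,\chi]w_3$. This proves the lemma with $3\delta$ in place of $\delta$.
\end{proof}

\section{The lower bounds}\label{s4}

Let $m=1$ in case (i), and $m=2$ in cases (ii) and (iii). Define
\[
\fa=\ve r^{-1/2},\qquad\rho=\fa^m,\qquad
\tau(r)=\begin{cases}2\ve\sqrt r,&m=1,\\ \ve^2\ln r,&m=2,\end{cases}
\qquad H(\theta,p)=\frac{G_m(\theta)p^{m+1}}{2(m+1)}.
\]
Then $d\tau/dr=\rho$. From now on $p$ is a scalar when it is an argument of $H$. Put
\[
1/\tau_*=\sup\big(-H_{pp}(\theta,F')F''\big),
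\]
so that $\tau_*=2/\Lambda_1$ for $m=1$ and $\tau_*=1/\Lambda_2$ for $m=2$. We write
\[
u=\fa U,\qquad\Phi=\w{x}^{-1/2}\w{\sigma}^{-3/4}.
\]
We regard $U$ as a function of $(r,\sigma,\theta)$ or of $(\tau,\sigma,\theta)$. In these variables $\p_\sigma=-\p_t$ and $\p_+=\rho\p_\tau$.

Until Section \ref{s44} we assume $q(p)=O(|p|^m)$. We also assume either \eqref{adm} and (LD), or $\cO=\emptyset$. In the latter case \eqref{free} replaces Lemma \ref{ext}.

\begin{proposition}\label{low}
Let $0<\tau_1<\tau_*$ and define $T^*$ by $\tau(T^*+M)=\tau_1$. In case {\rm(iii)} let $T^*=\infty$ instead.
\begin{enumerate}
\item[\rm(a)] There is $A$ such that, for small $\ve$, the solution exists up to time $T^*$ and
\begin{equation}\label{BA}
|Z^{\le1}\p u|\le A\ve\Phi.
\end{equation}
\item[\rm(b)] In cases {\rm(i)} and {\rm(ii)}, $U\to U_0$ in $C^\infty$ on compact subsets of $\{0<\tau<\tau_1\}$. Here $U_0=0$ for $\sigma\ge M$, and
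\[
\p_\sigma U_0\big(\tau,\,s+\tau H_p(\theta,F'(s,\theta)),\,\theta\big)=F'(s,\theta).
\]
\end{enumerate}
\end{proposition}

We take \eqref{BA} as a bootstrap assumption on $[0,T]$, where $2\le T\le T^*$. In Sections \ref{s41} and \ref{s42}, the constants and the required smallness of $\ve$ may depend on $A$, $\tau_1$, $\delta$ and the number of derivatives. Note that
\begin{equation}\label{range}
\ve^m\w{t}^{1-m/2}\ls1\quad\text{on }[0,T].
\end{equation}

\subsection{Energy estimates}\label{s41}

\begin{lemma}\label{crude}
For every $N$ we have $|Z^{\le N-2}\p u|\ls\ve\w{t}^2$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $b(t)=(A\ve)^m\w{t}^{-m/2}$, so that $|Z^{\le1}\p u|^m\ls b$. The integral $\int_0^tb$ is bounded in cases (i) and (ii), and is $O(\ve^2\ln(2+t))$ in case (iii). Hence, for any given $C$ and small $\ve$,
\begin{equation}\label{expb}
\exp\Big(C\int_0^tb\Big)\ls\w{t}.
\end{equation}
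If $\p_\bn z=0$, then \eqref{adm} gives $g(\p u)[\bn,\p z]=0$ on the boundary. So the energy identity has no boundary term, and
\begin{equation}\label{en}
\|\p z(t)\|_{L^2}^2\ls\|\p z(0)\|_{L^2}^2+\int_0^t\big(b\|\p z\|_{L^2}^2+\|\Box_gz\|_{L^2}\|\p z\|_{L^2}\big)ds.
\end{equation}

Set $\cE(t)=\sup_{s\le t}\sum_{j\le N}\|\p\p_t^ju(s)\|_{L^2}^2$. Apply \eqref{ell} to $\Delta\p_t^ju=\p_t^{j+2}u-\p_t^jQ$ and induct on the number of space derivatives. This gives
\[
\|\p^{\le N}\p u\|_I\ls\cE(\sup I)^{1/2}+\|\p^{\le N-1}Q\|_I.
\]
By \eqref{moser} the last term can be absorbed, so
\begin{equation}\label{dtdx}
\|\p^{\le N}\p u\|_I\ls\cE(\sup I)^{1/2}.
\end{equation}
For $t\ge2$, divide $[0,t]$ into intervals $I$ with $1\le|I|\le2$, and take $z=\p_t^ju$ in \eqref{en}. By \eqref{moser} and \eqref{dtdx},
\[
\cE(t)\ls\ve^2+\sum_I(b\cE)(\sup I)\ls\ve^2+b(t)\cE(t)+\int_0^tb\cE\,ds.
\]
Since $b$ is small, Gronwall's lemma and \eqref{expb} give $\cE(t)\ls\ve^2\w{t}$.

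Next let $\tilde\cE(t)=\cE(t)+\sup_{s\le t}\sum_{1\le|a|\le N}\|\p(\chi Z^au)(s)\|_{L^2}^2$. By \eqref{dtdx},
\[
\|Z^{\le N}\p u\|_I^2\ls\tilde\cE(\sup I),\qquad\|[\Box_g,\chi]Z^au\|_I^2\ls\cE(\sup I)\quad(1\le|a|\le N).
\]
Taking $z=\chi Z^au$ in \eqref{en} and using \eqref{moser}, we obtain
\[
\tilde\cE(t)\ls\ve^2+\sum_I(b\tilde\cE)(\sup I)+t\,\cE(t)^{1/2}\tilde\cE(t)^{1/2}.
\]
Young's inequality and the same Gronwall argument give $\tilde\cE(t)\ls\ve^2\w{t}^4$. Now apply the first inequality in \eqref{interp}.
\end{proof}

\subsection{Pointwise estimates with a small loss}\label{s42}

\begin{lemma}
For every $k$ and $\delta>0$,
\begin{equation}\label{lossy}
|Z^{\le k}\p u|\ls\ve\w{t}^\delta\w{x}^{-1/2}\w{\sigma}^{-1}\quad\text{on }[0,T].
\end{equation}
\end{lemma}

\begin{proof}
The weight $\Phi$ is constant on each cell up to a bounded factor, and $\Phi\gtrsim\w{t}^{-2}$ on the support of $u$. Interpolate between \eqref{BA} and Lemma \ref{crude} with $N$ large, using \eqref{interp}. This gives $|Z^{\le k}\p u|\ls\ve\w{t}^\delta\Phi$ for all $k$ and $\delta$. Hence $|Z^{\le k}Q|\ls\w{t}^\delta(\ve\Phi)^{m+1}$ for all $k$ and $\delta$.

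Considering $r\ge t/2$ and $r\le t/2$ separately, we see that on the support of $u$
\[
\w{x}^{1/2}\w{t}\min\{\w{x},\w{\sigma}\}\,\Phi^{m+1}\ls\w{t}^{1-m/2}.
\]
By \eqref{range}, $\|Q\|_{k,t}\ls\ve\w{t}^\delta$. Apply Lemma \ref{ext} to $\zeta(t)u$, where $\zeta=0$ for $t\le1/2$ and $\zeta=1$ for $t\ge1$. The commutator $[\Box,\zeta]u$ has bounded support and is $O(\ve)$ with all derivatives. This proves \eqref{lossy} for $k=0$. A second interpolation with Lemma \ref{crude} gives it for all $k$.
\end{proof}

Let $\cZ=\{0\le t\le T,\ r\ge\max(t/2,M)\}$, and put
\[
v=-\tfrac12\p_-U=U_\sigma+\tfrac12\p_+U,\qquad V=(v,v_\sigma,v_\theta).
\]

\begin{lemma}\label{zone}
In $\cZ$, for every $k$ and $\delta>0$,
\begin{gather}
|Y^{\le k}U|\ls r^\delta,\qquad|Y^{\le k}v|\ls r^\delta\w{\sigma}^{-1},\qquad|Y^{\le k}\p_+U|\ls r^{\delta-1},\label{Ubd}\\
\p_+v+\rho H_p(\theta,v)v_\sigma=E,\qquad|Y^{\le k}E|\ls r^{\delta-3/2}.\label{transport}
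\end{gather}
For fixed $B$ and $j$, the bounds for $\p_+U$ and $E$ remain valid in $\cZ\cap\{\sigma\ge-B\}$ after applying $(r\p_+)^j$. Moreover, with an absolute constant $C_0$,
\begin{equation}\label{compare}
|Z^{\le1}\p u|\le C_0\fa|V|+O(\fa r^{\delta-1}).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{Ubd} follow from \eqref{lossy}, by integrating $\p_rY^au$ inward from $\sigma=M$. The equation reads
\begin{equation}\label{Ueq}
\p_-\p_+U=r^{-2}(\p_\theta^2+\tfrac14)U+\rho\cQ,\qquad\cQ=Q/(\fa\rho).
\end{equation}
By \eqref{range}, $\rho\ls1/r$ on the support of $u$. So $Y^{\le k}$ of the right side is $O(r^{\delta-2}+r^{\delta-1}\w{\sigma}^{-2})$. Integrate along the incoming ray that starts on $\sigma=M$. It stays in $\cZ$, has length $O(r)$, and $r$ changes along it by a bounded factor. This gives the third bound.

It follows that
\[
\p_\alpha u=\fa\big(\ho_\alpha v+O(r^{\delta-1})\big),\qquad\p^2_{\alpha\beta}u=\fa\big(\ho_\alpha\ho_\beta v_\sigma+O(r^{\delta-1})\big),
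\]
and these expansions may be differentiated by $Y$. This proves \eqref{compare}. The function $\cQ$ is a finite sum of products of $m+1$ components of $Y^{\le2}U$, with coefficients smooth in $(\theta,r^{-1},\p u)$. Each term of $\cQ-G_mv^mv_\sigma$ contains a factor $\fa$, $r^{-1}$ or $Y^{\le1}\p_+U$. Since $\p_-\p_+U=-2\p_+v$, we obtain \eqref{transport}.

Finally, let $\sigma\ge-B$. Suppose that $\p_+^iY^{\le k}U=O(r^{\delta-i})$ for $i\le j$ and all $k,\delta$. Then $\p_+^jY^{\le k}$ of the right side of \eqref{Ueq} is $O(r^{\delta-1-j})$. The incoming rays now have bounded length, so the supposition holds for $j+1$. By induction it holds for all $j$. The bound for $(r\p_+)^jE$ follows from the form of $E$ described above.
\end{proof}

When $q=0$ these lemmas need no bootstrap assumption, so they apply to $\ve u_L$ for all time. We mark the corresponding functions by a subscript $L$, and fix $\delta=1/32$.

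By \eqref{transport}, $v_L$ converges with all its $(\sigma,\theta)$-derivatives as $r\to\infty$. Since $\p_+U_L\to0$ and $U_L=0$ for $\sigma\ge M$, the field $F$ exists, is smooth, and $v_L\to F'$. With $V_F=(F',F'',\p_\theta F')$ we get
\begin{equation}\label{Fbd}
|V_L-V_F|\ls r^{\delta-1/2}\ \text{ in }\cZ,\qquad|V_F|\ls\w{\sigma}^{-7/8}.
\end{equation}
The second bound follows from the first and \eqref{Ubd} at $r=M+\sigma^4$. In particular $\Lambda_m<\infty$ and $\tau_*>0$. Using \eqref{compare} and \eqref{Fbd} where $\w{\sigma}\le t^{1/4}$ and $t$ is large, and \eqref{lossy} elsewhere, we also find a constant $A_0$ with
\begin{equation}\label{A0}
|Z^{\le1}\p u_L|\le A_0\Phi.
\end{equation}

\subsection{Improved pointwise estimates and proof of Proposition \ref{low}}

We choose first $A$, then a large radius $R_0$, and then $\ve$. The letter $C_1$ denotes constants that depend only on $F$, $G_m$ and $\tau_1$. Let
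\[
\cW=\{t\le T,\ r\ge R_0,\ -r^{1/4}\le\sigma\le M\}\subset\cZ.
\]

\emph{Outside $\cW$.} For $t\le2R_0$, Lemma \ref{local} and \eqref{A0} give $|Z^{\le1}\p u|\le(A_0+1)\ve\Phi$ when $\ve$ is small. At the remaining points of the support outside $\cW$ we have $\w{\sigma}\gtrsim t^{1/4}$. There \eqref{lossy} gives $|Z^{\le1}\p u|\ls\ve t^{-1/32}\Phi$, which is at most $\ve\Phi$ when $R_0$ is large.

\emph{Inside $\cW$.} From a given point, follow backward the characteristic
\[
d\sigma/dr=\rho H_p(\theta,v),\qquad\theta=\text{const}.
\]
Its slope is small by \eqref{Ubd}, so $t$ decreases along it. It cannot cross $\sigma=M$. Thus it stays in $\cW$ until it first reaches a point $(r_1,\sigma_1)$ with $r_1=R_0$ or $\sigma_1=-r_1^{1/4}$. We claim that
\begin{equation}\label{entry}
|V(r_1,\sigma_1,\theta)-V_F(\sigma_1,\theta)|+\int|Y^{\le1}E|\,dr\le\gamma\w{\sigma_1}^{-3/4},\qquad\gamma=C(A)R_0^{-1/32}+o(1),
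\end{equation}
where the integral is taken along the characteristic and $o(1)$ refers to $\ve\to0$.

Indeed, $\w{\sigma_1}\ls r_1^{1/4}$, and the integral is $O(r_1^{\delta-1/2})$ by \eqref{transport}. If $r_1=R_0$, the first term is estimated by $V\to V_L$ and \eqref{Fbd}. If $\sigma_1=-r_1^{1/4}$, both $V$ and $V_F$ are $O(\w{\sigma_1}^{-7/8})$ by \eqref{Ubd} and \eqref{Fbd}. This proves \eqref{entry}.

Differentiating \eqref{transport}, we find that along the characteristic
\begin{equation}\label{ODE}
\frac{dV}{dr}=-\rho\,\big(0,\ H_{pp}v_\sigma^2,\ (H_{pp}v_\theta+H_{p\theta})v_\sigma\big)+(E,E_\sigma,E_\theta).
\end{equation}
Let $\bar V$ solve this system with $E=0$ and $\bar V(r_1)=V_F(\sigma_1,\theta)$. Its first two components are
\[
F'\qquad\text{and}\qquad\frac{F''}{1+(\tau-\tau(r_1))H_{pp}(\theta,F')F''},
\]
where $F'$ and $F''$ are evaluated at $(\sigma_1,\theta)$. The denominator is at least $1-\tau_1/\tau_*$. The third component solves a linear equation, and $\int\rho\,dr\le\tau_1$. Hence $|\bar V|\le C_1\w{\sigma_1}^{-3/4}$. For small $\gamma$, Gronwall's lemma and \eqref{entry} give
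\begin{equation}\label{close}
|V-\bar V|\le C_1\gamma\w{\sigma_1}^{-3/4},\qquad|\sigma-\sigma_1|\le C_1.
\end{equation}
In case (iii), $H=0$, so these bounds hold with no restriction on $\tau$.

By \eqref{compare}, $|Z^{\le1}\p u|\le C_1\ve\Phi$ in $\cW$ when $R_0$ is large. Taking $A=2\max(C_1,A_0+1)$ improves \eqref{BA} by a factor of two. Lemmas \ref{local} and \ref{crude} now give (a).

For (b), restrict to a compact set of $(\tau,\sigma)$. By \eqref{close}, $\sigma_1$ and $r_1$ are bounded independently of $\ve$, so $\tau(r_1)\to0$. Also by \eqref{close},
\[
v=F'(\sigma_1,\theta)+O(\gamma),\qquad\sigma=\sigma_1+\tau H_p(\theta,F'(\sigma_1,\theta))+O(\gamma)+o(1).
\]
Since $\gamma$ can be made arbitrarily small, $v\to\p_\sigma U_0$ uniformly.

Differentiate \eqref{transport} $k\ge2$ times in $(\sigma,\theta)$. The resulting system along the characteristic is linear in the derivatives of order $k$. By induction its coefficients are $O(\rho)$ and its source is $O(\rho+r^{\delta-3/2})$. Its initial values are bounded by \eqref{Ubd}. Thus all $(\sigma,\theta)$-derivatives of $v$ are bounded.

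Next, $\p_\tau=(r\rho)^{-1}r\p_+$, where $r\rho=\tau/2$ for $m=1$ and $r\rho=\ve^2$ for $m=2$. In the second case $r$ is exponentially large in $\ve^{-2}$. So Lemma \ref{zone} shows that $E/\rho$ and $\p_+U$ tend to zero with all $(\tau,\sigma,\theta)$-derivatives. The equation $v_\tau+H_pv_\sigma=E/\rho$ then bounds all derivatives of $v$. Hence $v$ and $U_\sigma$ converge to $\p_\sigma U_0$ in $C^\infty$. Integrating from $\sigma=M$ proves (b). \qed

\subsection{Proof of the lower bounds in Theorem \ref{thm1}}\label{s44}

In case (i), Proposition \ref{low} applies directly and gives $\liminf2\ve\sqrt{T_\ve}\ge\tau_*$.

In cases (ii) and (iii), let $u^\sharp$ be as in Lemma \ref{shear}. By Lemma \ref{local} it is a smooth solution on $[-1,1]$, and $u^\sharp/\ve\to u_L$ there. So its data at time $0$ satisfy our hypotheses, with the same $M$ and $(u_0,u_1)$. Proposition \ref{low} applies to $u^\sharp$.

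Integrating \eqref{BA} in from the outer cone gives $|u^\sharp|\ls\ve$. Since also $|\p u^\sharp|\ls\ve$, the substitution can be inverted. It yields $u$ up to time $T^*-1$, with
\begin{equation}\label{back}
|u|\ls\ve,\qquad|\p u|\ls\ve\Phi.
\end{equation}
This proves (iii), and $\liminf\ve^2\ln T_\ve\ge\tau_*$ in case (ii).

For later use, note that $U=U^\sharp(\tau,\sigma-\kappa\fa U,\theta)$, where $\fa\to0$ with all its $\tau$-derivatives. By the implicit function theorem, Proposition \ref{low}(b) holds for $U$ as well. The same reasoning applies when $\cO=\emptyset$ and \eqref{q1} holds.

\section{The upper bounds and proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s5}

In this section the obstacle is arbitrary and we are in case (i) or (ii). We keep $m,\fa,\rho,\tau,H,U$ from Section \ref{s4}, and put $\kappa=0$ if $m=1$.

\subsection{The profile for small slow time}

\begin{lemma}\label{start}
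The field $F$ exists and is smooth, and $\Lambda_m>0$. Given $B>0$, for all sufficiently small $\tau_0>0$ we have $U\to U_0$ in $C^\infty$ on $\{\tau_0\le\tau\le2\tau_0,\ \sigma\ge-B\}$, along any sequence $\ve\to0$ for which $u$ exists on this set. Here $U_0$ is given by the formula in Proposition \ref{low}(b).
\end{lemma}

\begin{proof}
Let $t_B=B+4$. Let $\tilde u$ solve the same equation on $\R^2$ with data $\chi\cdot(u,\p_tu)$ at $t=t_B$. Let $\tilde u_L$ be the free wave with data $\chi\cdot(u_L,\p_tu_L)$ at $t=t_B$. Then $u_L=\tilde u_L$ for $t\ge t_B$ and $\sigma\ge-B-2$. So $F$ exists there and equals the radiation field of $\tilde u_L$.

By Lemma \ref{local}, Section \ref{s4} with $\cO=\emptyset$ applies to $\tilde u$ after a translation in time. For some $\tau_1>0$ it gives \eqref{back} and the convergence of the profile for $\tau<\tau_1$. It remains to show that $u=\tilde u$ on the set in question.

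Let $h(t)=C\ve^m\int_{t_B}^ts^{-m/2}ds$ and $\xi=\p(r-t-\kappa\tilde u-h(t))$. Using \eqref{q1} when $m=2$, we find
\[
g(\p\tilde u)[\xi,\xi]=(2+o(1))\,dh/dt+O(|\p\tilde u|^m),
\]
which is positive when $C$ is large. So the region
\[
\{t\ge t_B,\ r-t-\kappa\tilde u-h\ge-B-3/2\}
\]
lies in the past of a hypersurface that is spacelike for $g(\p\tilde u)$. It is contained in $\{r\ge2\}$, where the two solutions have the same data at $t=t_B$. Their difference solves a linear homogeneous equation with principal part $g(\p\tilde u)$, so it vanishes in the region. Since $h\ls\tau(t)$, the region contains the required set when $\tau_0$ is small.

By the theory of asymptotic wave functions \cite{W}, $F'\in L^2(\R\times\SS)$ and $2\|F'\|_{L^2}^2=\|\p u_L(0)\|_{L^2}^2>0$. (Under (LD) this also follows from \eqref{A0} and conservation of energy.) As $G_m$ has only finitely many zeros, there is $\theta$ with $G_m(\theta)\ne0$ and $F'(\cdot,\theta)\in L^2\setminus\{0\}$. The function $F'(\cdot,\theta)^m$ vanishes for $\sigma\ge M$ and cannot be monotone. Its derivative takes both signs, so $\Lambda_m>0$.
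\end{proof}

We now fix the geometry. Let $\tau_2>\tau_*$, and put
\[
S(\tau,\theta,p)=\tau H(\theta,p),\qquad\Sigma_0=s+S_p(\tau,\theta,F'(s,\theta)),\qquad\mu_0=\p_s\Sigma_0=1+\tau H_{pp}(\theta,F')F''.
\]
There is a point $(\bar\tau,\bar s,\bar\theta)$ with $0<\bar\tau<\tau_2$ at which $\mu_0<0$. Choose $\gamma_1>0$ so small that
\[
\phi=\tau+\gamma_1(M+1-s)
\]
is less than $\tau_2$ at this point. Put $B_0=\tau_2/\gamma_1$. Choose $B$ so that $\Sigma_0\ge2-B$ for $s\ge-B_0$ and $0\le\tau\le\tau_2$. Then take $\tau_0<\bar\tau/2$ as in Lemma \ref{start}, and so small that $\mu_0\ge1/2$ for $\tau\le2\tau_0$ and $s\ge-B-2$. For $2\tau_0\le c\le\tau_2$ let
\[
\cD_c=\{(\tau,s,\theta):\ \tau\ge\tau_0,\ s\le M+1,\ \phi\le c\}.
\]
These sets are products of similar triangles with $\SS$, so their Sobolev constants are uniform. Also $s\ge-B_0$ on $\cD_c$.

We shall derive a contradiction from the following supposition:
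\begin{equation}\label{suppose}
\text{$U$ is smooth on $[\tau_0,\tau_2]\times[-B,M+1]\times\SS$ along a sequence $\ve\to0$.}
\end{equation}
No bound on $U$ is assumed.

\subsection{A contact transformation}

Put $\lambda=r^{-1}\rho^{-1/2}$. Explicitly, and defining two more parameters,
\[
\begin{array}{llll}
m=1:&\lambda=2\sqrt2\,\ve\tau^{-3/2},&\nu=1,&\varpi=\ve;\\[2pt]
m=2:&\lambda=\ve^{-1}e^{-\tau/(2\ve^2)},&\nu=\ve^{-2},&\varpi=e^{-\tau_0/(4\ve^2)}.
\end{array}
\]
On $[\tau_0,\tau_2]$ we have
\begin{equation}\label{lam}
0\le-d\lambda/d\tau\ls\nu\lambda,\qquad\nu\varpi\to0.
\end{equation}
Call a family of smooth functions \emph{negligible} if it and each of its derivatives are $O(\varpi)$ on compact sets of the arguments, for $\tau_0\le\tau\le\tau_2$. The functions $\lambda$, $\fa$, $\rho^{1/2}$ and $r^{-1}$ are negligible. Let $\lambda_\tau=\lambda_\sigma=1$, $\lambda_\theta=\lambda$, and $DU=(U_\tau,U_\sigma,\lambda U_\theta)$.

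\begin{lemma}
On any region where $(U,DU)$ is bounded, and for small $\ve$,
\begin{equation}\label{slow}
2U_{\sigma\tau}+2H_p(\theta,U_\sigma)U_{\sigma\sigma}+\lambda^2U_{\theta\theta}=\sum_{i,j\in\{\tau,\sigma,\theta\}}e^{ij}\lambda_i\lambda_jU_{ij}+e,
\end{equation}
where $e^{ij}$ and $e$ are negligible functions of $(\tau,\theta,U,DU)$.
\end{lemma}

\begin{proof}
We have $\p_t=-\p_\sigma$, $\p_r=\p_\sigma+\rho\p_\tau$ and $r^{-1}\p_\theta=\rho^{1/2}\lambda\p_\theta$. Therefore
\[
-(\fa\rho)^{-1}\Box u=2U_{\sigma\tau}+\lambda^2(U_{\theta\theta}+\tfrac14U)+\p_\tau(\rho U_\tau).
\]
Moreover, $\fa^{-1}\p_\alpha u-\ho_\alpha U_\sigma$ is negligible, and $\fa^{-1}\p^2_{\alpha\beta}u-\ho_\alpha\ho_\beta U_{\sigma\sigma}$ has the form of the right side of \eqref{slow}. This proves the lemma when $q(p)=O(|p|^m)$.

If $m=2$, divide the equation by $1-\ell(\p u)$. By \eqref{q1}, this leaves a nonlinearity of the type just treated, with the same $G_2$, plus the term $\kappa\p_tQ_0(u,u)$. Since now $\lambda=1/(r\fa)$,
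\[
(\fa\rho)^{-1}Q_0(u,u)=-\Big(2U_\sigma+\rho U_\tau-\frac U{2r}\Big)\Big(\fa U_\tau-\frac{\lambda U}2\Big)-\fa(\lambda U_\theta)^2.
\]
This is a negligible function of $(\tau,U,DU)$, so its $\sigma$-derivative has the required form.
\end{proof}

We look for a smooth function $\Sigma:\cD_c\to[-B,M+1]$ such that
\begin{equation}\label{Sigma}
\Sigma=s+S_p\big(\tau,\theta,U_\sigma(\tau,\Sigma,\theta)\big),\qquad\Sigma=s\ \text{ for }s\ge M,\qquad\mu:=\Sigma_s>0.
\end{equation}
Differentiating in $s$ gives
\begin{equation}\label{mu}
\mu\,(1-S_{pp}U_{\sigma\sigma})=1.
\end{equation}
This is an ordinary differential equation in $s$, so $\Sigma$ is unique if it exists. Evaluating $U$ at $\sigma=\Sigma$, set
\[
p=U_\sigma,\qquad w(\tau,s,\theta)=U-pS_p+S.
\]
In the next formulas $a,b\in\{\tau,\theta\}$, and subscripts on $S$ are partial derivatives of $S(\tau,\theta,p)$. We have $dw=p\,ds+(U_\tau+S_\tau)d\tau+(U_\theta+S_\theta)d\theta$. Hence
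\[
U_\sigma=w_s,\qquad U_a=w_a-S_a,\qquad\Sigma=s+S_p(\tau,\theta,w_s),\qquad\mu=1+S_{pp}w_{ss}.
\]
The old derivatives $\p_\sigma$ and $\p_a$ become $\mu^{-1}\p_s$ and $\p_a-\mu^{-1}(S_{pa}+S_{pp}w_{sa})\p_s$. Thus
\begin{equation}\label{second}
\begin{split}
\mu U_{\sigma\sigma}&=w_{ss},\qquad\mu U_{\sigma a}=w_{sa}-S_{pa}w_{ss},\\
\mu U_{ab}&=\mu(w_{ab}-S_{ab})-S_{pa}w_{sb}-S_{pb}w_{sa}+S_{pa}S_{pb}w_{ss}-S_{pp}w_{sa}w_{sb}.
\end{split}
\end{equation}
In particular $\mu(U_{\sigma\tau}+H_pU_{\sigma\sigma})=w_{s\tau}$.

From now on $\nabla=(\p_\tau,\p_s,\p_\theta)$ and $D=(\p_\tau,\p_s,\lambda\p_\theta)$. Multiplying \eqref{slow} by $\mu$ gives
\begin{equation}\label{weq}
2w_{s\tau}=\cR(\tau,\theta,w,Dw,D\nabla w),\qquad\cR\text{ negligible}.
\end{equation}
Here $D\nabla w$ consists of $\lambda w_{\theta\theta}$ and the five other second derivatives of $w$. No negative power of $\mu$ occurs in $\cR$.

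Let $P=P^{ij}\p^2_{ij}$ be the principal part of the linearization of $\cR-2w_{s\tau}$ at $w$. By \eqref{second}, the derivatives $w_{ab}$ occur only in the products $\mu w_{ab}$. Also, every second derivative with an index $\theta$ carries a factor $\lambda$. Writing $P[\xi,\zeta]=P^{ij}\xi_i\zeta_j$, we conclude that
\begin{equation}\label{symbol}
P[\nabla z,\nabla z]=2\,\uL z\,Lz-\mu\,\Gamma[\nabla z,\nabla z],
\end{equation}
where
\begin{gather*}
\uL=-\p_s,\qquad L=(1+e_1)\p_\tau+e_2\p_s+e_3\lambda\p_\theta,\\
\Gamma[\xi,\xi]=(1+e_4)\lambda^2\xi_\theta^2+e_5\lambda\xi_\tau\xi_\theta+e_6\xi_\tau^2.
\end{gather*}
The $e_i$ are negligible functions of $(\tau,\theta,w,Dw,\nabla^2w)$.

For $U=U_0$ the transformation gives $\Sigma=\Sigma_0$ and $w=F$. By Lemma \ref{start} and the implicit function theorem, $\Sigma$ exists on
\[
\Pi=\{\tau_0\le\tau\le2\tau_0,\ -B_0\le s\le M+1\}
\]
for small $\ve$, and
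\begin{equation}\label{init}
w\to F\quad\text{in }C^\infty(\Pi).
\end{equation}

\subsection{Energy estimates up to the singularity}

Put
\[
\cN_c=\sum_{|a|\le10}\|D\nabla^a(w-F)\|_{L^2(\cD_c)}.
\]
Since $w=F=0$ for $s\ge M$, integration in $s$ and the Sobolev embedding give
\begin{equation}\label{sob}
\|w-F\|_{C^8(\cD_c)}\ls\|w-F\|_{H^{10}(\cD_c)}\ls\cN_c.
\end{equation}
All constants and $o(1)$ terms below are uniform in $c$.

\begin{lemma}\label{key}
There is $\eta>0$ with the following property for small $\ve$. Suppose that $\Sigma$ satisfies \eqref{Sigma} on $\cD_c$ and that $\cN_c\le\eta$. Then
\[
\|Dz\|_{L^2(\cD_c)}\ls\|Pz\|_{L^2(\cD_c)}
\]
for all smooth $z$ that vanish near $\tau=\tau_0$ and near $s=M+1$. The constant does not depend on a lower bound for $\mu$.
\end{lemma}

\begin{proof}
Let $X=L+\gamma_2\uL$, where $\gamma_2>0$ is a small constant. Define
\[
J^i=2P^{ij}z_j\,Xz-X^iP[\nabla z,\nabla z].
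\]
Then $\p_iJ^i=2Pz\,Xz+R$, where
\[
R=2(\p_iP^{ij})z_jXz+2P^{ij}z_j(\p_iX^k)z_k-(\p_iX^i)P[\nabla z,\nabla z]-(XP^{ij})z_iz_j.
\]
By \eqref{sob}, \eqref{lam} and \eqref{symbol}, the first three terms of $R$ are $o(1)|Dz|^2$. In the fourth, only $-P^{\theta\theta}=\mu(1+e_4)\lambda^2$ contributes more than this. When $X$ falls on $\lambda^2$ the result is nonpositive, because $\mu>0$ and $\lambda$ decreases. Hence
\begin{equation}\label{bulk}
R\le(X\mu)(\lambda z_\theta)^2+o(1)|Dz|^2.
\end{equation}

From \eqref{symbol} we compute
\[
J^i\phi_i=2(\uL\phi)(Lz)^2+2\gamma_2(L\phi)(\uL z)^2+\mu\big\{(X\phi)\Gamma[\nabla z,\nabla z]-2\Gamma[\nabla\phi,\nabla z]Xz\big\}.
\]
Here $\uL\phi=\gamma_1$, $L\phi=1+o(1)$ and $\phi_\theta=0$. The braces therefore equal $(1+\gamma_1\gamma_2)(\lambda z_\theta)^2+o(1)|Dz|^2$. Also $|Dz|^2\approx(Lz)^2+(\uL z)^2+(\lambda z_\theta)^2$, and $\mu$ is positive and bounded. Thus
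\begin{equation}\label{flux}
J^i\phi_i\ge\gamma_1(Lz)^2+\gamma_2(\uL z)^2+\tfrac12\mu(\lambda z_\theta)^2\ge0.
\end{equation}

The profile satisfies $\p_\tau\mu_0=(\mu_0-1)/\tau$, and $\|\mu-\mu_0\|_{C^1}\ls\eta$ by \eqref{sob}. Take $K=2/\tau_0$. Since $K\mu/2\ge\mu/\tau$,
\begin{equation}\label{coercive}
\frac K2\mu-X\mu\ge\frac\mu\tau+\frac{1-\mu}\tau-C(\gamma_2+\eta)-o(1)\ge\frac1{2\tau_2},
\end{equation}
provided $\gamma_2$ and $\eta$ are small. Combining \eqref{bulk}--\eqref{coercive} gives $KJ^i\phi_i-R\gtrsim|Dz|^2$.

Now integrate
\[
\p_i(e^{-K\phi}J^i)=e^{-K\phi}\big(2Pz\,Xz+R-KJ^i\phi_i\big)
\]
over $\cD_c$. The only boundary term lies on $\phi=c$, and it is nonnegative by \eqref{flux}. Therefore $\|Dz\|_{L^2}^2\ls\|Pz\|_{L^2}\|Xz\|_{L^2}$, which proves the lemma.
\end{proof}

We decrease $\eta$ if necessary, so that $\cN_c\le\eta$ implies $|\Sigma-\Sigma_0|\le1$ and hence $\Sigma\ge1-B$.

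\begin{lemma}\label{improve}
Under the hypotheses of Lemma \ref{key}, $\cN_c=o(1)$ as $\ve\to0$.
\end{lemma}

\begin{proof}
Let $W=(w,Dw,D\nabla w)$. By \eqref{sob} and the boundedness of all derivatives of $\lambda$, the pair $(w,Dw)$ is bounded in $H^{10}(\cD_c)$ and $D\nabla w$ is bounded in $H^9(\cD_c)$. In particular $W$ is bounded in $C^7$.

Apply $\nabla^a$ to \eqref{weq}, with $1\le|a|\le10$, and move the terms containing $D\nabla\nabla^aw$ to one side. This expresses $P\nabla^aw$ as a sum of terms of two kinds.

Terms of the first kind are derivatives of $\cR$ times products of derivatives of $W$. At most $9$ derivatives fall on $D\nabla w$, and at most one factor carries more than $5$ derivatives. These terms are $O(\varpi)$ in $L^2$.

The second kind is a derivative of $\cR$ times $[\nabla^a,\lambda]w_{\theta\theta}$. Its highest-order part contains $(d\lambda/d\tau)\p_\theta\nabla^{a'}w$ with $|a'|\le10$. By \eqref{lam} this part is $O(\nu\varpi)$ in $L^2$. The remaining parts contain at most $10$ derivatives of $w$ and are $O(\varpi)$.

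For $a=0$, equation \eqref{weq} gives $Pw=O(\varpi)$ directly. Since $F$ does not depend on $\tau$, also $P\nabla^aF=O(\varpi)$. Consequently
\[
\|P\nabla^a(w-F)\|_{L^2(\cD_c)}\ls\nu\varpi,\qquad|a|\le10.
\]
Let $\zeta(\tau)$ be a cutoff that vanishes near $\tau_0$ and equals $1$ for $\tau\ge2\tau_0$. Apply Lemma \ref{key} to $z=\zeta\nabla^a(w-F)$. The terms involving $[P,\zeta]$ or $1-\zeta$ are supported in $\Pi$, and they tend to zero by \eqref{init}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume \eqref{suppose}, and fix a small $\ve$ in the sequence. Call $c\in[2\tau_0,\tau_2]$ \emph{good} if \eqref{Sigma} has a smooth solution on $\cD_c$ with $\cN_c\le\eta$. By \eqref{init}, $2\tau_0$ is good. The good values form an interval.

Let $c<\tau_2$ be good. Then $\cN_c\le\eta/2$ by Lemma \ref{improve}. On the compact set $\cD_c$ we have $\Sigma\ge1-B$ and, by \eqref{mu}, $1-S_{pp}U_{\sigma\sigma}>0$. The implicit function theorem extends $\Sigma$ to a slightly larger domain, so values slightly larger than $c$ are good.

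Suppose next that every $c<c^*$ is good. By \eqref{sob}, $w$ and $\Sigma$ extend to $C^2$ functions on $\cD_{c^*}$, and \eqref{mu} persists. Because $U$ is smooth, $U_{\sigma\sigma}$ is finite, and \eqref{mu} excludes $\mu=0$. Hence $\mu>0$ on $\cD_{c^*}$. The implicit function theorem shows that $\Sigma$ is smooth, and $\cN_{c^*}\le\eta$ by monotone convergence. So $c^*$ is good.

It follows that $\tau_2$ is good, and thus $\mu>0$ on $\cD_{\tau_2}$. On the other hand, Lemma \ref{improve} and \eqref{sob} give $\mu\to\mu_0$ uniformly on $\cD_{\tau_2}$. Since $\mu_0<0$ at $(\bar\tau,\bar s,\bar\theta)\in\cD_{\tau_2}$, this is a contradiction.

Hence \eqref{suppose} is false. For all small $\ve$ we therefore have $T_\ve\le r_2+B$, where $\tau(r_2)=\tau_2$. Since $\tau_2>\tau_*$ was arbitrary, $\limsup\tau(T_\ve)\le\tau_*$. This is the asserted bound, and $\Lambda_m>0$ by Lemma \ref{start}.
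\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Section \ref{s44} proves (iii) and the lower bounds in (i) and (ii). Estimate \eqref{Fbd} gives $\Lambda_m<\infty$. Theorem \ref{thm2} gives $\Lambda_m>0$ and the matching upper bounds.
\end{proof}

\end{document}
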